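# On the cohomology of multisecant cones, and an application to irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^N$ be a smooth variety of dimension $n$ and codimension $e+1$, with $n>3e$. We show that the $k$-fold locus (upstairs) of a general projection of $X$ to $\mathbb P^{N-1}$, if nonempty, has the rational cohomology of projective space in degrees below $n-2(k-1)e$. In particular it is irreducible when $n>2(k-1)e$. Gruson and Peskine conjecture irreducibility for $n>ke$. We prove this in codimension two, and for the triple locus in any codimension whenever quadruple points occur.

---

When a smooth variety $X\subset \mathbb P^N$ is projected from a general point, its image is stratified by multiplicity. The local structure of the strata is well understood [M, GP, R2], but much less is known about their global geometry. Write $n=\dim X$, and let $e=N-1-n$ be the codimension of the image. Lopez and Ran [LR] proved that the double locus is irreducible when $n>2e$. They deduced a form of Zak's linear normality theorem and asked for a cohomological approach. In the last section of [GP], Gruson and Peskine state the natural extension to every multiplicity as a conjecture:

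*The $k$-fold locus is irreducible whenever $n>ke$, that is, whenever the $(k+1)$-fold locus has positive expected dimension.*

For $k\ge3$, the closest earlier work we know is that of Ran and of Brandigi (see [Br]). They use these loci to prove higher normality when $n$ is at least quadratic in $k$.

In this note we prove a theorem of Barth–Lefschetz type for all the multiple loci (Theorem 1). In degree zero it gives the conjecture within a factor of two, uniformly in $k$ and $e$, and gives it completely in codimension two (Corollary 2). We also obtain the conjectured bound for the triple locus when quadruple points occur (Corollary 4). We do not settle the conjecture in full; Remark 3 describes what remains. The method adapts Hartshorne's proof of Barth's theorem [H], which combines the self-intersection formula with hard Lefschetz, to the maps between successive multiple loci.

We first fix notation. We work over $\mathbb C$, and cohomology has rational coefficients unless stated otherwise. Throughout, $X\subset \mathbb P^N$ is smooth, irreducible and projective, of dimension $n$ and codimension $e+1\ge2$. For $p\notin X$, let $X_k=X_k(p)$ be the scheme of tuples
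$$(L,x_1,\dots ,x_k),$$
where $L$ is a line through $p$ and the divisor $x_1+\dots+x_k$ on $L$ is a subscheme of $X$. Thus $X_1=X$. The lines $L$ sweep out the *$k$-secant cone* with vertex $p$, and the image of $X_k$ in $\mathbb P^{N-1}$ is the $k$-fold locus of the projection.

The scheme $X_k$ is projective and finite over $\mathbb P^{N-1}$. We denote by $h$ the pullback of the hyperplane class, which is ample. Since $\mathbb P^N-\{p\}$ is the total space of $\mathcal O_{\mathbb P^{N-1}}(1)$, each point $x_s$ defines a section $t_s$ of $\mathcal O_{X_k}(1)$. The locus $\{x_s=x_{s'}\}$ is the zero scheme of $t_s-t_{s'}$.

We use the Aligned Ordered Hilbert Scheme Theorem of [GP] in the following form. For general $p$, the scheme $X_k$ is empty or smooth of pure dimension
$$d_k=n-(k-1)e.$$
Moreover, the subscheme defined by $a$ independent equations of the form $x_s=x_{s'}$ is empty or smooth of pure dimension $d_k-a$.

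From now on $p$ lies in a dense Zariski open set $B\subset\mathbb P^N-X$ over which these statements hold and the varieties under consideration form smooth projective families. *Monodromy* refers to the action of $\pi_1(B,p)$. Finally, put
$$\varepsilon=\begin{cases}1&\text{if } e=1,\\ 2e-2&\text{if } e\ge3\text{ is odd},\\ 2e&\text{if } e\text{ is even},\end{cases}\qquad\text{so that}\qquad e\le\varepsilon\le 2e .$$

**Theorem 1.** *Assume that $n>3e$, $k\ge2$ and $X_k\neq\emptyset$.*

(a) *The map $H^i(\mathbb P^{N-1})\to H^i(X_k)$ is an isomorphism for*
$$i<n-2e-(k-2)\varepsilon .$$

(b) *If $k\geq 3$, it is an isomorphism onto the monodromy-invariant part of $H^i(X_k)$ for*
$$i<n-3e-(k-3)\varepsilon .$$

The range in (a) contains all $i<n-2(k-1)e$. In codimension two it is $i<n-k$. Since $X_k$ is smooth, the case $i=0$ gives the following.

**Corollary 2.** *Let $k\ge3$. If $n>2e+(k-2)\varepsilon$, then $X_k$ is irreducible or empty. This holds in particular*

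(i) *in any codimension, if $n>2(k-1)e$;*

(ii) *in codimension two, if $n>k$.*

For $k=2$, the bound in (i) is the one in [LR]. Together with their theorem, (ii) proves the conjecture in codimension two.

Reducibility of $X_k$ could arise in two ways. Several irreducible families of $k$-secant lines might fill $\mathbb P^N$, or a single family might have a reducible general cone. Theorem 1(b) addresses the first possibility. The next result excludes the second in the whole conjectured range, provided $k$ is not the highest multiplicity that occurs.

**Theorem 3.** *Let $k\geq3$ and $n>ke$, and assume $X_{k+1}\ne\emptyset$. Then monodromy fixes every component of $X_k$.*

**Corollary 4.** *Let $k\ge3$ and $n>3e+(k-3)\varepsilon$. Assume that $X_{k+1}\neq\emptyset$, or that $k$ does not divide $\deg X$. Then $X_k$ is irreducible or empty.*

*In particular, if $n>3e$, the triple locus is irreducible whenever the general projection has a quadruple point.*

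*Proof that Theorems 1 and 3 imply Corollary 4.* The hypothesis implies $n>ke$, and we may suppose $X_k\ne\emptyset$. If $k\nmid\deg X$, then $X_{k+1}\neq\emptyset$ by Lemma 5(a) below. By Theorem 1(b) with $i=0$, monodromy permutes the components of $X_k$ transitively. By Theorem 3 it fixes each of them. ∎

**Remarks.**

1. The bound $n>ke$ cannot be relaxed. With $n=ke$, the locus $X_k$ is reducible for the projected Severi varieties ($k=2$), and for the Palatini threefold in $\mathbb P^5$ and a sixfold in $\mathbb P^9$ ($k=3$). See [LR], [GP] and [P]. Thus Corollary 2(ii) and Corollary 4 are sharp for $k=3$.

2. The loci of lines with prescribed tangencies are obtained from $X_k$ by taking successive smooth ample divisors $\{x_s=x_{s'}\}$. By the Lefschetz hyperplane theorem, they inherit Theorem 1(a) in degrees below their dimension. In the range of Corollary 2, all such loci of positive dimension are therefore irreducible.

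3. For $e\ge2$ and $k\ge3$, the conjecture remains open here when $ke<n\le 2e+(k-2)\varepsilon$, apart from the cases in Corollary 4. Suppose that $X_k$ is reducible in this range and that $X_{k-1}$ is irreducible. The proof of Proposition 8 then produces a nonzero primitive Hodge class on $X_{k-1}$ whose degree is a positive multiple of $4$ and at most $2e$. We do not know how to exclude such a class.

We turn to the proof of Theorem 1, and assume from now on that $n>3e$. The idea is to push a cohomology class forward along the map
$$j:X_k\longrightarrow X_{k-1}$$
that forgets the last point. This map is finite and raises dimension by $e$, but it is usually not an embedding: its double points are parametrized by $X_{k+1}$. We shall see that in low degrees these double points do not disturb the self-intersection formula, because the two branches meet along an ample divisor.

Let $\mathcal N$ be the normal bundle of $X$. By the Barth–Larsen theorem [Ba, La], the map $H^i(\mathbb P^N,\mathbb Z)\to H^i(X,\mathbb Z)$ is an isomorphism for $i<n-e$. Hence $c_i(\mathcal N)\in\mathbb Z h^i$ for $i\le e$. The self-intersection formula gives $c_{e+1}(\mathcal N)=(\deg X)h^{e+1}$. So there is a polynomial $P\in\mathbb Z[t]$ with
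$$c_{e+1}(\mathcal N(-t))=P(t)\,h^{e+1},\qquad P(0)=\deg X .\tag{1}$$

The first lemma is a version of the multisecant formula of Ran [R1] and Brandigi [Br]. We include a proof.

**Lemma 5.** *Let $l\ge1$, $n>le$ and $X_l\neq\emptyset$, and consider $j:X_{l+1}\to X_l$.*

(a) *$X_{l+1}\ne\emptyset$ if and only if $P(l)\neq0$. In that case $P(l)>0$, and $j(X_{l+1})$ meets every component of $X_l$. This case occurs whenever $l\nmid\deg X$.*

(b) *If $n>(l+1)e$, then $j_*1=P(l)h^e$.*

*Proof.* Let $C\to X_l$ be the pullback of the line bundle $\mathbb P^N-\{p\}\to\mathbb P^{N-1}$, and let $\gamma:C\to\mathbb P^N$ be the natural map. The points $x_1,\dots,x_l$ define sections $D_1,\dots,D_l\subset C$. Each is the zero divisor of a section of the pullback of $\mathcal O(1)$. Put $D=\sum D_s$.

By the definition of $X_l$, the equations of $X$ vanish on $D$. We therefore have a map
$$\gamma^*\mathcal I_X\longrightarrow\mathcal O_C(-D),$$
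and its zero scheme is $X_{l+1}\subset C$. Restricting this map to $D_1\simeq X_l$ gives a section of $x_1^*\mathcal N(-l)$. Its zero scheme is the isomorphic image under $j$ of the divisor $\{x_{l+1}=x_1\}\subset X_{l+1}$, and so has the expected codimension $e+1$ or is empty. By (1),
$$h\cdot j_*1=j_*h=P(l)\,h^{e+1}\quad\text{in }H^{2e+2}(X_l).\tag{2}$$

The inequality $n>le$ says that $d_{l+1}\ge1$ and $d_l\ge e+1$. Thus $j_*h$ has positive degree if $X_{l+1}\ne\emptyset$, while $h^{e+1}$ has positive degree on every component of $X_l$. An integer root of $P$ divides $P(0)$. These facts and (2) prove (a).

If $n>(l+1)e$, then $2e<d_l$. By hard Lefschetz, multiplication by $h$ is injective on $H^{2e}(X_l)$, so (b) follows from (2). ∎

For $1\le s\le k+1$, let $\partial_s:X_{k+1}\to X_k$ be the map that omits $x_s$.

**Lemma 6.** *For $i<n-ke$, the map $\partial_s^*:H^i(X_k)\to H^i(X_{k+1})$ is independent of $s$.*

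*Proof.* The maps $\partial_s$ and $\partial_{s+1}$ agree on the ample divisor $\{x_s=x_{s+1}\}$. By the Lefschetz hyperplane theorem, restriction to this divisor is injective on $H^i(X_{k+1})$ for $i<d_{k+1}=n-ke$. ∎

The next statement is modelled on the multiple point formulas (cf. [K]). We need only the support of the correspondence involved.

**Lemma 7.** *Let $k\ge2$, $X_k\neq\emptyset$ and $0\le i<n-ke$. For $j:X_k\to X_{k-1}$ and $u\in H^i(X_k)$,*
$$j^*j_*u=P(k-1)\,h^e u .\tag{3}$$

*Proof.* The operator $j^*j_*$ is induced by the correspondence $(j\times j)^*[\Delta_{X_{k-1}}]$ on $X_k\times X_k$. By the refined Gysin construction [F, Chapters 6, 8 and 19], this is the class of an algebraic cycle $\Gamma$ supported on $X_k\times_{X_{k-1}}X_k$.

A point of this fibre product consists of a line and two divisors $A+x$ and $A+x'$ on it, both contained in $X$. If $x\neq x'$, their union is the divisor $A+x+x'$, which is then contained in $X$ too. As a set, the fibre product is therefore the union of the diagonal and the image of the closed embedding
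$$(\partial_{k+1},\partial_k):X_{k+1}\longrightarrow X_k\times X_k .$$

The classes $\mathrm{pr}_1^*u$ and $\mathrm{pr}_2^*u$ agree on the diagonal. By Lemma 6 they also agree on $X_{k+1}$. Hence they agree on every component of $\Gamma$, and the projection formula gives
$$j^*j_*u=\mathrm{pr}_{1*}\big([\Gamma]\cdot \mathrm{pr}_2^*u\big)=\mathrm{pr}_{1*}\big([\Gamma]\cdot \mathrm{pr}_1^*u\big)=u\cdot j^*j_*1 .$$
Now apply Lemma 5(b) with $l=k-1$. ∎

We next separate the powers of $h$ from the rest of the cohomology. By Deligne [D, 4.1.2 and 4.2.6], monodromy acts semisimply on $H^*(X_k)$, and the invariants form a sub-Hodge structure. Thus
$$H^*(X_k)=\mathbb Q[h]\ \oplus\ U(X_k)\ \oplus\ V(X_k),\tag{4}$$
where:

- $U$ is the space of invariant classes orthogonal to all powers of $h$ under the Poincaré pairing;
- $V$ is the sum of the nontrivial irreducible subrepresentations, or equivalently the orthogonal complement of the invariants.

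Each summand is a graded sub-Hodge structure stable under multiplication by $h$. Each therefore has its own Lefschetz decomposition.

Suppose $n>ke$. The maps $j_*$ and $j^*$ between the cohomology of $X_k$ and that of $X_{k-1}$ commute with monodromy and are adjoint. Both preserve $\mathbb Q[h]$, by Lemma 5(b). Hence both respect (4).

**Proposition 8.** *Let $k\ge2$ and $X_k\neq\emptyset$, and let $W$ denote either $U$ or $V$. If $W^i(X_k)\neq0$ for some $i<n-ke$, then $W^{i'}(X_{k-1})\ne0$ for some*
$$i'\le i+4\lfloor e/2\rfloor .$$

*Proof.* We may take $i$ minimal, so that $W^i(X_k)$ consists of primitive classes. Choose a nonzero $u\in W^i(X_k)\otimes\mathbb C$ of Hodge type $(a,b)$, and put $v=j_*u$.

Write $d=d_k$, so that $\dim X_{k-1}=d+e$ and $i<d-e$. The class $v$ has degree $i+2e<d+e$. Its Lefschetz decomposition has the form
$$v=\sum_{r\le e}h^{e-r}w_r ,$$
where $w_r\in W^{i+2r}(X_{k-1})\otimes \mathbb C$ is primitive of type $(a+r,b+r)$. Negative values of $r$ are allowed.

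By the projection formula and (3),
$$\int_{X_{k-1}}v\,\bar v\,h^{d-e-i}=\int_{X_k}u\cdot j^*j_*\bar u\cdot h^{d-e-i}=P(k-1)\int_{X_k}u\,\bar u\,h^{d-i}.$$
The Lefschetz decomposition is orthogonal, so the left side equals
$$\sum_{r\le e}\int_{X_{k-1}}w_r\,\bar w_r\,h^{(d+e)-(i+2r)} .$$

Multiply both sides by $(\sqrt{-1})^{\,a-b}(-1)^{i(i-1)/2}$. Replacing $i$ by $i+2r$ changes this factor by $(-1)^r$. The Hodge–Riemann relations, applied on each connected component, therefore give
$$\sum_{r\le e}(-1)^r\,\|w_r\|^2=P(k-1)\,\|u\|^2 ,\tag{5}$$
where $\|\cdot\|$ is the Hodge norm on primitive classes.

The right side of (5) is positive by Lemma 5(a). Hence $w_r\ne0$ for some *even* $r\le e$, and we take $i'=i+2r$. ∎

*Proof of Theorem 1.* Let $\mu_l$ and $\nu_l$ be the least degrees in which $U(X_l)$ and $V(X_l)$, respectively, are nonzero. Give them the value $\infty$ if there is no such degree. Since $4\lfloor e/2\rfloor\le\varepsilon$, Proposition 8 shows that for $2\le l\le k$,
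$$\mu_l\ge\min\{n-le,\ \mu_{l-1}-\varepsilon\},\qquad \nu_l\ge\min\{n-le,\ \nu_{l-1}-\varepsilon\}.\tag{6}$$

The family $X_1(p)=X$ is constant, so $\nu_1=\infty$ and $\nu_2\ge n-2e$. As $\varepsilon\ge e$, induction using (6) gives
$$\nu_k\ge n-2e-(k-2)\varepsilon .\tag{7}$$

To start the induction for $\mu$, we use the secant construction of [LR]. Let $I$ be the tautological $\mathbb P^1$-bundle over the blow-up of $X\times X$ along the diagonal. It is smooth and projective, and $X_2(p)$ is the fibre over $p$ of the natural map $I\to\mathbb P^N$. By the global invariant cycle theorem [D, 4.1.1], every invariant class on $X_2$ is the restriction of a class on $I$.

Apply Barth's theorem, the Künneth formula, and the formulas for the cohomology of a blow-up and of a projective bundle. They show that in degrees $i<n-e$, the group $H^i(I)$ is spanned by monomials in four divisor classes:

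- the hyperplane classes of the two factors $X$, each of which restricts to $h$ on $X_2$;
- the exceptional divisor, which restricts to $\{t_1=t_2\}$ and hence to $h$;
- the hyperplane class of $\mathbb P^N$, which restricts to $0$.

Thus $\mu_2\ge n-e$. Since $\varepsilon\le2e$, (6) gives $\mu_3\ge n-3e$. By induction,
$$\mu_k\ge n-3e-(k-3)\varepsilon\qquad(k\ge3).\tag{8}$$

In the ranges of the theorem we have $i<d_k$, so $H^i(\mathbb P^{N-1})\to H^i(X_k)$ is injective. Its image is the degree $i$ part of $\mathbb Q[h]$. Part (b) now follows from (4) and (8). The lower bound just found for $\mu_k$ is at least the one in (7) for every $k\ge 2$, so part (a) follows too. ∎

It remains to prove Theorem 3. As in [LR], we study the Stein factorization of the secant map. Here a $(k+1)$-secant line provides a line over which the resulting cover has an unramified section.

*Proof of Theorem 3.* Let $I_k$ be the scheme of all tuples $(L,x_1,\dots,x_k,q)$, where $L\subset\mathbb P^N$ is any line, the divisor $\sum x_s$ on $L$ is a subscheme of $X$, and $q\in L$. Let
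$$f:I_k\to\mathbb P^N$$
be the map that records $q$. Its fibre over $p$ is $X_k$. Let $I^\circ\supset f^{-1}(B)$ be the open set on which $f$ is smooth.

We first note that smoothness of $f$ propagates along a line. Write $\mathbb P^N=\mathbb P(E)$, and use hats for affine cones. Suppose $x_1,\dots,x_k,q$ are distinct. We may represent $x_s$ by a vector $v+\tau_s\hat q$, with $v$ independent of $s$. The tuples aligned with $q$ are then obtained by varying $v$ and the $\tau_s$. The variety of such tuples is therefore transverse to $X^k$ at $(x_1,\dots,x_k)$ exactly when the diagonal map
$$E\longrightarrow\bigoplus_{s=1}^k E\big/\big(\widehat{T_{x_s}X}+\hat L\big)\tag{9}$$
is surjective. This transversality implies that $f$ is smooth at the point in question. It holds for $q=p$, because $X_k$ is smooth of the expected dimension. But (9) does not involve $q$. So if $z=(L,x_1,\dots,x_k)\in X_k(p)$ has distinct points, then
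$$(z,q)\in I^\circ\qquad\text{for all }q\in L-\{x_1,\dots,x_k\}.\tag{10}$$

Now fix a component $S$ of $X_k$, and let $J$ be the connected component of $I^\circ$ containing it. Let
$$g:Z\to\mathbb P^N$$
be the normalization of $\mathbb P^N$ in the algebraic closure of $\mathbb C(\mathbb P^N)$ in $\mathbb C(J)$. Since $J$ is smooth, $f|_J=g\circ\varphi$ for a morphism $\varphi:J\to Z$. Over $B$ this is the Stein factorization. Thus $\deg g$ is the number of components in the monodromy orbit of $S$, and we must show that $\deg g=1$.

The map $g$ is étale at every point of $\varphi(J)$. Indeed, $f$ has a local analytic section through each point of $J$, so $g$ has one through each point of $\varphi(J)$. A finite map from a normal variety onto a smooth one is a local isomorphism at any point through which it has a local section.

By Lemma 5(a), some component of $X_{k+1}$ maps into $S$ under $\partial_{k+1}$. Choose a general point $y=(L,x_1,\dots,x_{k+1})$ of that component; its points $x_s$ are distinct. Since $n>ke$, Lemma 6 applies with $i=0$. It shows that all the points $z_s=\partial_s(y)$ lie on $S$. By (10), we obtain maps
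$$\sigma_s:L-\{x_a: a\neq s\}\longrightarrow Z,\qquad q\mapsto\varphi(z_s,q),$$
for $s=1,\dots,k+1$. Each is a section of $g$ over its domain, with image in the étale locus.

All the $\sigma_s$ take the same value at $p$, namely the point of $Z$ corresponding to $S$. Since $g$ is étale there, they agree near $p$, and hence wherever they are defined. Their domains cover $L$, because the domain of $\sigma_s$ contains $x_s$. They therefore glue to a section $\sigma:L\to Z$ along which $g$ is étale.

It follows that $\sigma(L)$ is open and closed in $g^{-1}(L)$. On the other hand, the inverse image of a line under a finite surjective map from an irreducible variety to $\mathbb P^N$ is connected [FL, Theorem 2.1]. Hence $g^{-1}(L)=\sigma(L)$, and $\deg g=1$. ∎

**Example.** By Corollary 2, the triple surface of a general projection of any smooth fourfold in $\mathbb P^6$ is irreducible or empty. By Corollary 4, the triple locus of a smooth sevenfold in $\mathbb P^{10}$ is irreducible or empty whenever quadruple points occur or the degree is prime to $3$. In one dimension less, both statements fail for the two varieties of Remark 1 with $k=3$. For them $X_4$ is finite, so no two of the four points on a quadrisecant through $p$ come together, and Lemma 6 gives no information.

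## References

[Ba] W. Barth, *Transplanting cohomology classes in complex-projective space*, Amer. J. Math. 92 (1970).

[Br] C. Brandigi, *On quadratic and higher normality of small codimension projective varieties*, preprint.

[D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[FL] W. Fulton and R. Lazarsfeld, *Connectivity and its applications in algebraic geometry*, in Lecture Notes in Math. 862, Springer, 1981.

[GP] L. Gruson and C. Peskine, *On the smooth locus of aligned Hilbert schemes, the $k$-secant lemma and the general projection theorem*, Duke Math. J. 162 (2013); arXiv:1010.2399.

[H] R. Hartshorne, *Varieties of small codimension in projective space*, Bull. Amer. Math. Soc. 80 (1974).

[K] S. Kleiman, *Multiple-point formulas I: iteration*, Acta Math. 147 (1981).

[La] M. E. Larsen, *On the topology of complex projective manifolds*, Invent. Math. 19 (1973).

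[LR] A. Lopez and Z. Ran, *On the irreducibility of secant cones, and an application to linear normality*, arXiv:math/0111147.

[M] J. Mather, *Generic projections*, Ann. of Math. 98 (1973).

[P] C. Peskine, *Order 1 congruences of lines with smooth fundamental scheme*, arXiv:1601.03951.

[R1] Z. Ran, *On projective varieties of codimension 2*, Invent. Math. 73 (1983).

[R2] Z. Ran, *Unobstructedness of filling secants and the Gruson–Peskine general projection theorem*, Duke Math. J. 164 (2015); arXiv:1302.0824.
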